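\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mpc}{\textsf{MPC}}
\newcommand{\pram}{\textsf{PRAM}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent\textbf{#1}:}

\title{\textbf{Deterministic Connectivity with Optimal Communication\\ in Massively Parallel Computation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The connected components of a graph with $n$ vertices, $m$ edges and diameter $D$ can be found in $O(\log D+\log\log_{m/n}n)$ rounds of low-space \mpc\ with linear global space. Coy and Czumaj [STOC'22] made this bound deterministic, and Fischer, Giliberti and Grunau [DISC'22] lowered the total computation of the deterministic algorithm to $\tilde O(m)$. These algorithms may move the whole graph in every round.

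We give a deterministic algorithm with the same rounds and space whose total communication is $O(m+n)$ words. Over the \emph{entire execution}, each machine sends and receives only a constant multiple of its local memory. We prove a matching unconditional lower bound for $n\le m\le n^{2-\varepsilon}$. The total computation drops to $O(m+n\log^* n)$, where $\log^*$ can be replaced by any fixed level of the inverse Ackermann hierarchy. A variant uses $O((m+n)\,\alpha(m,n))$ total computation.

The algorithm has two main ingredients. One sparsifies the graph, with little loss in diameter, while reading each edge a constant number of times on average. The other contracts the graph by sending fractions of identifiers along fixed routes, which removes the inverse Ackermann factor from the communication.
\end{abstract}

\section{Introduction}

A graph that is too large for one computer is spread over many. The cost of processing it then depends on how often the machines synchronize and on how much data they exchange. The Massively Parallel Computation (\mpc) model \cite{KSV10,GSZ11,BKS17} abstracts this setting. Most work in the model minimizes the number of synchronizations and lets every round shuffle the whole input. We show that connectivity admits the best known deterministic round complexity at the communication cost of a constant number of shuffles.

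\paragraph{\mpc\ Model}
The input is a simple graph $G=(V,E)$ with $V=[n]$ and $m$ edges. Fix a constant $0<\delta<1$ and put
\[
 N=m+n,\qquad S=\lceil n^\delta\rceil,\qquad P=\lceil N/S\rceil .
\]
There are $P$ machines, each with a \emph{local memory} of $O(S)$ words of $\Theta(\log n)$ bits, so the \emph{global space} is $O(N)$. The edges are initially distributed arbitrarily. In a round, every machine computes locally and then sends and receives $O(S)$ words.

A message is charged one word for its header, plus its length rounded up to whole words. The \emph{total communication} is the sum of these charges over all rounds. Each machine is a word RAM with arithmetic, shifts and bitwise operations, and sending or receiving a word takes one step. The \emph{total computation} is the number of steps summed over all machines and rounds.

\paragraph{Graph Algorithms and Connectivity}
Many \mpc\ graph algorithms call connectivity as a subroutine, and it is also the basis of the main hardness conjecture for the model.

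\begin{definition}[Connectivity Problem]
Compute a number $cc(v)$ for each $v\in V$ so that two vertices receive the same number exactly when they lie in the same component. Each machine outputs these numbers for a fixed set of at most $S$ vertices.
\end{definition}

The \emph{diameter} $D$ of a graph is the largest diameter of its components. In round bounds, $D$ and $m/n$ are taken to be at least $2$. Building on Andoni et al.~\cite{ASSWZ18}, Behnezhad et al.~\cite{BDELM19} gave a randomized algorithm with $O(\log D+\log\log_{m/n}n)$ rounds. Under the 1-vs-2-cycles conjecture, $\Omega(\log D)$ rounds are necessary \cite{BDELM19,CC22}.

\paragraph{Deterministic Algorithms and Their Total Cost}
Coy and Czumaj~\cite{CC22} obtained the same number of rounds deterministically, with polynomial total computation. Fischer, Giliberti and Grunau~\cite{FGG22} reduced the computation to $\tilde O(m)$. The bound on total communication that these results provide is the global space times the number of rounds. Thus both totals exceed the input size by a factor that grows with $D$ and $n$.

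\subsection{Our Contribution}

Let $A_1(c)=2c$, and let $A_{k+1}(c)$ be the result of applying $A_k$ exactly $c$ times, starting from $1$. Define
\[
 \lambda_k(n)=\min\{c\ge1: A_k(c)\ge n\},\qquad
 \alpha(m,n)=\min\{k:\lambda_k(n)\le 3+m/n\}.
\]
Then $\lambda_2(n)=\lceil\log n\rceil$, $\lambda_3(n)=\log^*n$ and $\lambda_{k+1}\le\lambda_k$. The inverse Ackermann function $\alpha(m,n)$ is at most $\log^*n+3$.

\begin{theorem}[Connectivity with Linear Communication]\label{thm:main}
For all constants $0<\delta<1$ and $k\ge3$, a deterministic \mpc\ algorithm solves the connectivity problem in $O(\log D+\log\log_{m/n}n)$ rounds, with $O(n^\delta)$ local memory, $O(m+n)$ global space,
\[
 O(m+n)\ \text{total communication}\qquad\text{and}\qquad O(m+n\lambda_k(n))\ \text{total computation}.
\]
Every machine sends and receives $O(n^\delta)$ words over the whole execution.
\end{theorem}

The algorithm need not know $D$. It matches the rounds and space of \cite[Theorem~1.1]{FGG22} and improves both totals. Its computation is linear as soon as $m\ge n\lambda_k(n)$ for some fixed $k$. For sparser graphs we can lower the computation further, at a small price in communication.

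\begin{theorem}\label{thm:alpha}
The rounds and space of Theorem~\ref{thm:main} can also be achieved deterministically with $O((m+n)\,\alpha(m,n))$ total computation and communication.
\end{theorem}

The communication in Theorem~\ref{thm:main} is optimal, even among algorithms with far more rounds.

\begin{theorem}[Lower Bound]\label{thm:lower}
Fix $0<\delta,\varepsilon<1$ and let $n\le m\le n^{2-\varepsilon}$. Every deterministic \mpc\ algorithm for connectivity with $\poly(n)$ rounds has total communication $\Omega(m)$ on some input with $n$ vertices and $\Theta(m)$ edges. This remains true with $\poly(n)$ additional machines and unbounded local computation.
\end{theorem}

We do not improve the number of rounds. We also fall short of $O(m+n)$ \emph{computation} on the sparsest graphs: for $m=O(n)$ our best bound is $O(n\,\alpha(n,n))$.

\subsection{Earlier Connectivity Algorithms in a Nutshell}

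\paragraph{Contraction with Levels}
The algorithms of \cite{BDELM19,CC22,FGG22} first shrink the vertex set by a polylogarithmic factor, one constant factor at a time. They then give each vertex a level and a budget that grows doubly exponentially with the level. In every iteration a vertex moves to a neighbor of higher level, or learns its two-hop neighborhood, or is \emph{saturated}, meaning that it has many neighbors of its own level. Saturated vertices are contracted to a few leaders, which are promoted. Every iteration of both parts inspects all remaining edges.

\paragraph{Saving Work}
Randomized \pram\ algorithms reach linear work by sampling edges \cite{Gaz91,HZ96,FLS24}. Sampling can increase the diameter from polylogarithmic to almost linear~\cite{FLS24}, and the linear-work algorithm of Farhadi, Liu and Shi~\cite{FLS24} takes $O(\log(1/\gamma)+\log\log n)$ time, where $\gamma$ is the smallest spectral gap of a component. Deterministically, Cole and Vishkin~\cite{CV91} obtain $O(\log n)$ time with $O((m+n)\,\alpha(m,n))$ work.

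\subsection{Deterministic Connectivity: Comparison with the State of the Art}

We replace $G$ by a graph with $N/\poly\log n$ edges and slightly larger diameter, and run the algorithm of~\cite{FGG22} on that graph. The task is to perform this replacement at linear cost, without sampling, in $O(1+\log\log_{m/n}n)$ rounds.

\paragraph{Sparsification}
We keep the levels and the saturation rule of~\cite{BDELM19} and omit the two-hop expansion. With $L$ levels, each adjacency list is cut into $L$ blocks, and a vertex inspects a single block per iteration. Either its level increases, or it disposes of that block for good. So $2L$ iterations suffice, each touching about a $1/L$ fraction of the edges (Section~\ref{sec:scan}). Every iteration also touches every vertex, so the cost is linear only if there are $O(N/L)$ vertices.

\paragraph{The First Contractions}
To get started on a sparse graph, small clusters search for outgoing edges one edge at a time (Section~\ref{sec:uf}). Testing an edge is a union-find query, and this is where the inverse Ackermann function enters. The queries have constant cost if the vertex set has already shrunk by a factor $K=\lambda_k(n)$.

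We gain this first factor by another method (Section~\ref{sec:short}). Large identifiers are spread for $2K$ iterations, with only $O((\log n)/K)$ bits per edge in each iteration. The spreading rule follows the bitwise pipelining in the leader election algorithm of Casteigts et al.~\cite{CMRZ19}. Short messages alone save nothing in our model, since each needs a header. We therefore route them by replaying one radix sort, in which every machine has few communication partners.

\subsection{Further Related Work}

Liu, Tarjan and Zhong~\cite{LTZ20} transferred the randomized round bound to the \pram. For forests, Balliu et al.~\cite{BLMOU23} achieve $O(\log D)$ rounds deterministically. Our sparse graph is an emulator built in the superclustering-and-interconnection style of Elkin and Peleg~\cite{EP04}; see \cite{BDGMN21,CDMV26} for spanners in \mpc. Cutting adjacency lists into blocks goes back to Yao's minimum spanning tree algorithm~\cite{Yao75}. Deterministic parallel algorithms with linear work were recently found for maximal independent set and coloring \cite{GJ26,HM26}.

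\section{Preliminaries}

We assume that $n$ is larger than a suitable constant. Each edge $\{u,v\}$ gives two \emph{arcs} $(u,v)$ and $(v,u)$. A \emph{name} is a string of $w=O(\log n)$ bits. The highest bit in which two names differ can be found in constant time with a table of $O(S^{1/3})$ entries.

A \emph{contraction} of a graph is a partition of its vertices into \emph{clusters}, each contained in one component. It is represented by giving each vertex the name of its cluster. Its \emph{quotient} is the simple graph on the clusters in which two clusters are adjacent if an edge joins them. Its \emph{order} is the number of non-isolated vertices of the quotient. The components of the quotient correspond to those of the graph, and the diameter does not increase.

\subsection{Primitives in Low-Space \mpc}

Sorting and prefix sums take constantly many rounds~\cite{GSZ11}. We need versions without logarithmic overhead. A \emph{sequence} consists of records of $O(1)$ words and is stored in $P$ consecutive pieces of equal length, up to rounding. A \emph{pass of size $x$} is one of the following operations, with input and output sequences of length at most $x$.
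\begin{itemize}
\item Apply a constant-time function to each record, or compute segmented prefixes or suffixes under a constant-time associative operation.
\item Sort, filter, concatenate, remove duplicates, replace each record by a given number of copies, or \emph{join}, that is, let each record fetch the record with a given key from another sequence.
\item Send $\poly\log n$ records to one machine, which computes for $\poly\log n$ steps and broadcasts the result.
\item Let each record read or write one cell of a \emph{stored array}, with no two writes to the same cell. The length of the array does not count towards $x$.
\end{itemize}

\begin{lemma}\label{lem:pass}
Suppose that a computation consists of $R\le\log^2n$ passes whose sizes sum to at most a known bound $W\ge N$, and that it holds $O(N)$ words at any time. Then it runs in $O(R)$ rounds, and every machine performs $O(W/P)$ steps in total, including communication.
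\end{lemma}

\begin{proof}
Let $r=\Theta(S^{1/3})$ be a power of two. For a prefix or suffix computation, each machine summarizes its piece in $O(1)$ words. The summaries are combined up and down an $r$-ary tree of constant depth, in which each machine plays $O(1)$ nodes, and the machines finish locally. This takes $O(x/P+r)$ steps and only $O(r)$ words of communication per machine. Broadcasts use the same tree.

We sort by radix sort in base $r$, least significant digit first, in $O(1)$ stages. In a stage, each machine stably splits its piece into $r$ \emph{runs} according to the current digit. Then $r$ prefix sums determine the position of every run when the runs are ordered by digit and, within a digit, by machine. The records are sent to these positions. Filtering and concatenation need only prefix sums. Duplicate removal and joins need a sort and a segmented prefix computation. To make copies, compute the first output position of each record, sort the records together with the list of all output positions, and propagate each record forward. Hence, apart from array accesses, a pass takes $O(x/P+r^2)$ steps per machine. Note that $Rr^2=O(S)=O(W/P)$.

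Split the stored arrays into $P$ modules of $O(S)$ cells, initially one per machine. Keep their locations in a sequence of $P$ records. Requests are deduplicated, joined with this sequence and sent to the modules, and the answers are joined back. A module thus serves $O(S)$ requests per pass. Once it has served at least $W/P$ requests at its current location, it moves. There are at most $P$ moves overall. We number them by prefix sums and direct the $j$-th move to machine $j$. Each machine then hosts at most two modules during the execution, and serves $W/P+O(S)$ requests for each.
\end{proof}

\subsection{Derandomization Tools}

In each of the next two lemmas, up to $\log n$ instances can share the same passes: we tag the records by instance, and the sizes add up. The first lemma uses one step of deterministic coin tossing~\cite{CV86}.

\begin{lemma}\label{lem:star}
Let $X$ be a set of names, and let $f(y)\ne y$ be a name for each $y\in X$. With $O(1)$ passes of size $O(|X|)$ one can find $Y\subseteq X$ such that $|Y|\ge|X|/4$ and $f(Y)\cap Y=\emptyset$.
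\end{lemma}

\begin{proof}
Color $y\in X$ by the pair consisting of the highest position where $y$ and $f(y)$ differ and the bit of $y$ in that position. Names outside $X$ get one extra color. Then $y$ and $f(y)$ always have different colors. For each ordered pair of colors, count the pairs $(y,f(y))$ that have these colors, and send the $O(w^2)$ counts to one machine. For a set $B$ of colors, let $Y$ contain those $y$ whose color is in $B$ while the color of $f(y)$ is not. Then $f(Y)\cap Y=\emptyset$. A uniformly random $B$ gives $\mathbb E|Y|=|X|/4$, and the machine finds a set $B$ at least this good by conditional expectations.
\end{proof}

The second lemma is a version of the hitting set theorem of \cite[Section~4]{FGG22}. We use their method of pairwise independent sampling, alteration and exhaustive search, with a different way of shortening the seed.

\begin{lemma}\label{lem:hit}
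Let $U$ be a nonempty set of names and let $b\ge\max\{w,256\}$. Suppose that each $y$ in a set $X\subseteq U$ has a set $\Gamma(y)\subseteq U$ of size $b$. With $O(1)$ passes of size $O(|U|b^{14})$ one can choose $h(y)\in\Gamma(y)\cup\{y\}$ for all $y\in X$ so that $|h(X)|\le|U|/b^{1/4}$.
\end{lemma}

\begin{proof}
Find a prime $q\in[b^4,2b^4]$ by testing all $O(b^8)$ pairs of a candidate and a divisor. For a name $z$, let $p_z$ be the polynomial over $\mathbb F_q$ whose coefficients are the $w$ bits of $z$. A seed $(a,c,e)\in\mathbb F_q^3$ \emph{marks} $z$ if $c\,p_z(a)+e\in\{0,\dots,\lceil q/\sqrt b\rceil-1\}$. Let $h(y)$ be the first marked member of $\Gamma(y)$, or $y$ if there is none.

A random seed marks each name with a probability $\pi\in[b^{-1/2},2b^{-1/2}]$. The probability that two members of $\Gamma(y)$ have the same value $p_z(a)$ is at most $\binom b2w/q\le1/(2b)$. For every other choice of $a$, the marks in $\Gamma(y)$ are pairwise independent. By Chebyshev's inequality, no member is then marked with probability at most $1/(b\pi)\le b^{-1/2}$. Hence $\mathbb E|h(X)|\le4|U|/\sqrt b\le|U|/b^{1/4}$.

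Try all $O(b^{12})$ seeds in parallel and keep the best. For each seed there are at most $|U|b$ polynomial evaluations. By Horner's rule, each is a prefix computation on $w\le b$ affine maps. The image sizes are found by removing duplicates and counting.
\end{proof}

\subsection{Sending Short Messages along Edges}

\begin{lemma}\label{lem:replay}
Let the arcs of $G$ be stored as a sequence. After a setup of $O(1)$ rounds and $O(S)$ steps per machine, the following can be done repeatedly, for any $\ell=O(\log n)$: every arc $(u,v)$ sends $\ell$ bits to $(v,u)$. One such exchange takes $O(1)$ rounds, and each machine uses $O(S)$ steps and $O(S^{1/3}+S\ell/\log n)$ words of communication.
\end{lemma}

\begin{proof}
In the setup, radix sort a copy of the arcs by their underlying edges, with the following change. Suppose that each machine holds at most $y=\Theta(S)$ records before a stage. Append $\lceil y/r\rceil$ empty slots to each of its $r$ runs. The runs now occupy at most $3yP$ slots, and we assign consecutive intervals of $3y$ slots to the machines. A run meets at most two intervals, and an interval meets at most $3r+2$ runs. So each machine sends and receives its records in $O(r)$ messages. The bound $y$ triples in each of the $O(1)$ stages and remains $\Theta(S)$.

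Each machine remembers, for every stage, the message and position in which each record left or arrived. After the sort, the two arcs of an edge are consecutive. If they are on different machines, they are the last record of one and the first record of the other. These machines learn each other's address by a prefix and a suffix computation.

For an exchange, replay the sort with the $\ell$-bit strings in place of the records, packing the strings of each message into words. Swap the strings of the two arcs of each edge, and replay the sort backwards. A machine handles $O(S)$ strings in $O(r)$ messages. Headers and rounding therefore cost it only $O(r)$ words.
\end{proof}

\section{Contraction with Short Messages}\label{sec:short}

The matching-based contraction of \cite{BDELM19,CC22,FGG22} spends $O(N)$ communication on each constant factor by which it shrinks the vertex set. We gain an unbounded factor for the same amount.

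\begin{theorem}\label{thm:short}
Let $1\le K\le\log\log n$ be an integer. A contraction of $G$ of order at most $4n/K$ can be computed deterministically in $O(K)$ rounds, with $O(KN)$ total computation and $O(S)$ words of communication per machine.
\end{theorem}

\paragraph{Spreading Identifiers}
Write vertex identifiers with $K$ digits of $\lceil\log(n+1)/K\rceil$ bits each. For such a number $a$, let $a|_j$ be obtained by keeping its $j$ leading digits and setting the others to zero. Each vertex $v$ holds a value, initially $s_0(v)=v$. In iteration $t=1,\dots,2K$, let $a=s_{t-1}(v)$, and let $b$ be the largest value of $s_{t-1}$ on $v$ and its neighbors. If $b=a$, the value of $v$ stays the same. Otherwise let $i$ be the first digit position where $a$ and $b$ differ. Vertex $v$ sets $s_t(v)=b|_i$ and makes a neighbor that held $b$ its \emph{parent}, replacing any earlier parent. Note that $a<s_t(v)\le b$.

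\begin{lemma}\label{lem:spread}
If $0\le j\le K$ and $\dist(u,v)+j\le t\le 2K$, then $s_t(v)\ge u|_j$.
\end{lemma}

\begin{proof}
We use induction on $t$. The claim is clear if $u=v$ or $j=0$. Otherwise apply the induction hypothesis to $v$ and to a neighbor of $v$ that is closer to $u$. With $a$ and $b$ as above, it gives $a\ge u|_{j-1}$ and $b\ge u|_j$. If $a\ge u|_j$, we are done. If not, then $a$ agrees with $u$ in its first $j-1$ digits and $a<u|_j\le b|_j$, so $i\le j$. For $i=j$ the new value is $b|_j\ge u|_j$. For $i<j$ we have $b|_i>a|_i=u|_i$, which implies $b|_i>u$.
\end{proof}

\begin{lemma}\label{lem:forest}
The final parent pointers form a rooted forest in $G$. At most $2n/K$ of its roots lie in components of $G$ that contain more than one root.
\end{lemma}

\begin{proof}
Let $\tau(v)$ be the last iteration in which the value of $v$ changed, or $0$ if it never did. If $p$ is the final parent of $v$, then $s_{2K}(p)\ge s_{\tau(v)-1}(p)\ge s_{2K}(v)$. If equality holds throughout, then $\tau(p)<\tau(v)$. So $(s_{2K},-\tau)$ increases lexicographically along parent pointers, and there is no cycle.

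A root $v$ has $s_{2K}(v)=v$. By Lemma~\ref{lem:spread}, it has the largest identifier within distance $K$. The balls of radius $\lfloor K/2\rfloor$ around the roots are therefore disjoint. If the component of $v$ has another root, then the ball around $v$ contains at least $\lfloor K/2\rfloor+1\ge K/2$ vertices of a shortest path to that root.
\end{proof}

\paragraph{Contracting the Forest}
The trees may be deep, so we contract them only in part. Let $X$ be the set of non-roots and $f$ the parent map. Take $Y$ from Lemma~\ref{lem:star}, merge each $y\in Y$ into $f(y)$, and redirect the children of $y$ to $f(y)$. Since $f(Y)\cap Y=\emptyset$, this gives a rooted forest whose non-roots are $X\setminus Y$. After $\lceil\log_{4/3}K\rceil$ repetitions, at most $n/K$ non-roots remain.

Each node of the final forest is a cluster of vertices of $G$. A root that is not isolated in the quotient either shares its component with another root, or is the only root of a component that still has a non-root. The order is therefore at most $n/K+2n/K+n/K$.

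\paragraph{\mpc\ Algorithm}
Sort the arcs by their first endpoint and run the setup of Lemma~\ref{lem:replay}. Each arc stores the current values of both endpoints; initially these are the endpoints themselves. In an iteration, segmented prefix and suffix maxima tell all arcs leaving $v$ the number $b$ and a neighbor that holds it. As noted in the proof of Lemma~\ref{lem:pass}, this costs $O(S^{1/3})$ words per machine. Each of these arcs then computes the new value of $v$.

The new value is determined by the old value, the position $i$ and the $i$-th digit of $b$. Hence each arc can update its reverse arc with $O(\log K+(\log n)/K)=O((\log n)/K)$ bits, where $i=0$ means that nothing changed. By Lemma~\ref{lem:replay}, the $2K$ iterations cost each machine $O(KS)$ steps and $O(KS^{1/3}+S)=O(S)$ words.

A repetition of the forest contraction takes $O(1)$ passes of size $O(|X|)$. Going through the repetitions in reverse, with one join for each, tells every vertex its cluster. The sizes decrease geometrically and sum to $O(n)$, so Lemma~\ref{lem:pass} completes the proof of Theorem~\ref{thm:short}.\qed

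\section{Computation-Efficient Contraction}\label{sec:uf}

In this section and the next, $H$ is a graph with $x\le n$ vertices and at most $m$ edges. The parameters $n$, $N$ and $S$ still refer to the original input.

\begin{theorem}\label{thm:uf}
Let $K=\lceil\log\log\log n\rceil$ and $k\le\log^*n+3$, and suppose that $x\lambda_k(n)=O(N)$. A contraction of $H$ of order at most $3N/K$ can be computed with $O(\log\log n)$ passes of total size $O(kN)$, holding $O(N)$ words at any time.
\end{theorem}

\subsection{Shortcuts between Phases}

The algorithm merges clusters in phases. To find the current cluster of a vertex quickly, it stores tables that skip several phases. These tables are chosen by a weighted form of the interval constructions of Yao~\cite{Yao82} and of Alon and Schieber~\cite{AS87}. Put $\rho=3/4$, and give an integer interval $[a,b]$ with $0\le a<b$ the \emph{weight} $\rho^a$.

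\begin{lemma}\label{lem:intervals}
For all integers $k,c\ge1$ there is a family $\mathcal I(k,c)$ of intervals, of total weight at most $2c+16$, such that every $[0,t]$ with $1\le t\le A_k(c)$ is a concatenation of at most $k$ of them.
\end{lemma}

\begin{proof}
For $k=1$ take the intervals $[0,t]$ with $1\le t\le2c$. To go from $k$ to $k+1$, let $t_0=1$ and $t_{j+1}=A_k(t_j)$. This sequence is strictly increasing, and $t_c=A_{k+1}(c)$. Take the intervals $[0,t]$ for $1\le t\le8$. For each $0\le j<c$, add $[0,8+t_j]$ and a copy of $\mathcal I(k,t_j)$ shifted by $8+t_j$. The total weight is at most
\[
 8+c+\rho^8\sum_{t\ge1}\rho^t(2t+16)=8+c+72\rho^8<c+16 .
\]
Given $9\le t\le t_c$, choose the largest $j<c$ with $8+t_j\le t$. Then $t-8-t_j\le t_{j+1}=A_k(t_j)$. So $[0,t]$ consists of $[0,8+t_j]$ followed by at most $k$ shifted intervals.
\end{proof}

Let $T=\lceil\log_{4/3}K\rceil$, and let $\mathcal I$ consist of the members of $\mathcal I(k,\lambda_k(n))$ that lie in $[0,T]$. Restricted to $[0,T]$, the recursion above has depth and branching at most $T$. Hence one machine can list $\mathcal I$, and the decompositions of all $[0,t]$ with $t\le T$, in $\poly\log n$ steps.

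\subsection{Merging Clusters}

The \emph{volume} of a cluster is the sum of the degrees of its vertices in $H$. Initially the clusters are single vertices. A cluster is either \emph{active} or \emph{retired}, and it retires as soon as its volume is at least $K$. A retired cluster is named after one of its vertices and keeps that name, although it may absorb further clusters. An active cluster has a linked list of arcs that start in it, initially all of them. The list always includes every arc that leaves the cluster. We run $T$ phases of the following form.
\begin{enumerate}
\item Each active cluster $C$ repeatedly examines the first arc of its list. If the arc ends in $C$, it is deleted. If it ends in another cluster, that cluster becomes $f(C)$ and $C$ stops searching. If the list is empty, then $C$ is a whole component and retires. Since a list has fewer than $K$ arcs, $K$ repetitions suffice.
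\item Apply Lemma~\ref{lem:star} to the clusters that are still active. Merge each $C\in Y$ into $f(C)$. If $f(C)$ is active, concatenate the lists and add the volumes.
\end{enumerate}
Let $X_t$ be the set of active clusters after $t$ phases. Then $|X_t|\le\rho^tx$. At the end, a cluster that is not isolated in the quotient is active or has volume at least $K$. So the order is at most $\rho^Tx+2m/K\le3N/K$.

\subsection{\mpc\ Algorithm}

Number the members of each $X_t$ consecutively. For $a<b$, let $g_{a,b}$ be the table that maps each cluster of $X_a$ to the cluster containing it after phase $b$. An entry is either a number in $X_b$ or the name of a retired cluster. We keep the following as stored arrays: the linked lists, the initial cluster of each vertex, all tables $g_{t-1,t}$, and the tables $g_{a,b}$ with $[a,b]\in\mathcal I$.

Phase $b$ produces $g_{b-1,b}$. If some interval of $\mathcal I$ ends at $b$, let $a$ be the smallest left endpoint of such an interval. Compute $g_{b-2,b},\dots,g_{a,b}$ in this order, each by one join, and store those required by $\mathcal I$. These $O(T)$ passes have total size $O(\sum_{t\ge a}|X_t|)=O(\rho^ax)$. By Lemma~\ref{lem:intervals}, the tables therefore take $O(x\lambda_k(n))=O(N)$ words, and the passes that build them have total size $O(N)$.

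In phase $t+1$, the cluster of a vertex is found by reading its initial cluster and following the decomposition of $[0,t]$, stopping early at a retired name. This takes at most $k+1$ reads. A repetition of Step~1 thus consists of $O(k)$ passes over the clusters that are still searching. Each of these clusters deletes an arc or ends its search for the phase. Summed over all repetitions, their number is at most $2m+\sum_t|X_t|=O(N)$.

Step~2 of phase $t+1$ takes $O(1)$ passes of size $O(|X_t|)$: sort the clusters by the cluster they will belong to, sum the volumes, and link the tail of each list to the head of the next one in its group. Altogether there are $O(T(kK+T))=O(\log\log n)$ passes, of total size $O(kN)$. This proves Theorem~\ref{thm:uf}.\qed

\section{Sparsification by Scanning Blocks}\label{sec:scan}

One procedure, with two choices of parameters, gives the following two results. In both, $O(N)$ words are held at any time.

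\begin{theorem}[Fewer Vertices]\label{thm:vertices}
Let $1\le L\le\log n$ be an integer with $xL=O(N)$. A contraction of $H$ of order at most $(3/4)^Lx$ can be computed with $O(L)$ passes of total size $O(N)$.
\end{theorem}

\begin{theorem}[Fewer Edges]\label{thm:edges}
Let $\log^{60}n\le d\le N$ and $x\le N/d$, and let $H$ have diameter at most $D$. For some $L=O(1+\log\log_dn)$, one can compute with $O(L)$ passes of total size $O(N)$ a graph $H'$ such that
\begin{itemize}
\item $V(H)\subseteq V(H')$, and two vertices of $H$ are connected in $H'$ exactly when they are connected in $H$;
\item $H'$ has at most $N/d^{3/4}$ vertices, at most $N/d^{1/2}$ edges, and diameter at most $(2L+1)D+2L$.
\end{itemize}
\end{theorem}

\subsection{The Scanning Procedure}

The parameters are $L$ and thresholds $b_0,\dots,b_{L-1}\ge1$. Cut the arcs leaving each vertex $v$ into $L$ possibly empty \emph{blocks} of at most $\lceil\deg(v)/L\rceil$ arcs. Each vertex carries a \emph{label}, and each label has a fixed \emph{level} in $\{0,\dots,L\}$. Initially $v$ carries the label $v$, of level $0$, and has a counter $j(v)=1$. A vertex is \emph{busy} if its label has level less than $L$ and $j(v)\le L$.

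We run $2L$ iterations. At the start of an iteration, let $F$ be the union, over the busy vertices $v$, of block $j(v)$ of $v$. Two distinct labels are \emph{adjacent} if they are currently carried by the two ends of an arc in $F$.
\begin{enumerate}
\item Every label that is adjacent to a label of higher level selects an adjacent label of maximum level. Simultaneously, every vertex whose label made a selection switches to the selected label.
\item Recompute adjacency; Steps 3 and 4 use the result. A label of level $i<L$ is \emph{saturated} if it is adjacent to at least $b_i$ labels of level $i$. For each unsaturated label $y$ of level $i<L$ and each adjacent label $z$ of level $i$, \emph{record} the pair $\{y,z\}$.
\item Repeat Step~1, but let only unsaturated labels select.
\item Give each saturated label $y$ a \emph{leader} $h(y)$, which is $y$ or an adjacent label of the same level. The rule for this choice is specified later. For each distinct leader, create a new label one level above it. Every vertex that now carries a saturated label $y$ switches to the label created for $h(y)$.
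\item Every busy vertex $v$ that has not switched in this iteration increases $j(v)$ by one.
\end{enumerate}
In addition, whenever a vertex switches from $y$ to $z$, record $\{y,z\}$.

\begin{lemma}\label{lem:scan}
The procedure has the following properties.
\begin{enumerate}[label=(\alph*)]
\item All vertices that ever carry a given label lie in one component of $H$. The two labels of a recorded pair belong to the same component.
\item A vertex switches at most $L$ times. Two vertices that share a label at some time share a label from then on. A label is saturated in at most one iteration.
\item Suppose that the final label of $v$ has level less than $L$, and let $u$ be a neighbor of $v$ in $H$. Then in Step~2 of some iteration, $v$ carries an unsaturated label $y$, and $u$ carries either $y$ or an adjacent label of the same level.
\item Apart from the choice of leaders, the procedure takes $O(L)$ passes of total size $O(N+xL)$.
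\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows by induction over the steps. Adjacent labels belong to the same component, and hence so do labels with the same leader.

(b) Every switch increases the level, and it depends only on the label carried. After Step~4, no vertex carries a saturated label. Such a label is never carried again, because vertices only switch to labels that are new or currently in use.

(c) In each iteration that $v$ begins as a busy vertex, the sum of its level and $j(v)$ increases. This sum starts at $1$ and is at most $2L-1$ while $v$ is busy. A vertex that stops being busy never becomes busy again. So $v$ is not busy at the end, which means that $j(v)=L+1$.

Consider the iteration in which $j(v)$ moves past the block containing $(v,u)$. Throughout this iteration $v$ carries one label $y$, say of level $i$. The label $y$ is unsaturated, since otherwise $v$ would switch in Step~4. If the label of $u$ has level below $i$ before Step~1, then it is adjacent to $y$ and selects a label of level at least $i$. So in Step~2 the label of $u$ has level at least $i$. The level cannot exceed $i$, since otherwise $v$ would switch in Step~3.

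(d) Write the adjacency lists into a stored array once. In each iteration, read the $|F|\le2m/L+x$ current arcs from it. All steps then consist of $O(1)$ joins, sorts and segmented prefix computations on $F$ and the $x$ vertex records.
\end{proof}

Below, $n_i$ denotes the number of labels of level $i$ that are ever created. In particular, $n_0=x$.

\subsection{Reducing the Number of Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Set every $b_i$ to $1$. In Step~4, let $X$ be the set of saturated labels of level $i$. Each $y\in X$ has an adjacent label $f(y)$ of level $i$, which also lies in $X$. Take $Y$ from Lemma~\ref{lem:star}, and put $h(y)=f(y)$ for $y\in Y$ and $h(y)=y$ otherwise. All leaders lie in $X\setminus Y$, so at most $\frac34|X|$ labels are created. All levels together take $O(1)$ passes of size $O(x)$ per iteration. Since a label is saturated at most once, $n_{i+1}\le\frac34n_i$.

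By Lemma~\ref{lem:scan}(a), the final labels define a contraction. An unsaturated label of level less than $L$ now has no adjacent label of its own level. So by (b) and (c), a vertex whose final level is less than $L$ shares its final label with all its neighbors. The order is therefore at most $n_L\le(3/4)^Lx$.
\end{proof}

\subsection{Reducing the Number of Edges}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Put
\[
 b_0=\lfloor d^{1/28}\rfloor,\qquad b_{i+1}=\lceil b_i^{225/224}\rceil,\qquad x_i=N/b_i^{28},
\]
and let $L$ be the first index with $x_L<1$. Then $1\le L=O(1+\log\log_dn)$ and $b_0\ge\log^2n$. In Step~4, choose the leaders of level $i$ by Lemma~\ref{lem:hit}. Here $U$ is the set of labels of level $i$ in use in Step~2, and $\Gamma(y)$ consists of $b_i$ of those adjacent to $y$.

We claim that $n_i\le x_i$ for all $i\le L$. This holds for $i=0$. If it holds for some $i<L$, then each iteration creates at most $x_i/b_i^{1/4}$ labels of level $i+1$. For large $n$ we have $b_i^{1/8}\ge2^{29}L$, so
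\[
 n_{i+1}\le\frac{2Lx_i}{b_i^{1/4}}\le\frac{x_i}{2^{28}b_i^{1/8}}\le x_i\Bigl(\frac{b_i}{b_{i+1}}\Bigr)^{28}=x_{i+1}.
\]
In particular, no label of level $L$ is created. The passes for choosing leaders have total size $O(L\sum_{i<L}x_ib_i^{14})=O(L^2N/b_0^{14})=O(N)$. As $xL=O(N)$, Lemma~\ref{lem:scan}(d) gives the same bound for the other passes.

The vertices of $H'$ are all labels ever created, and its edges are the recorded pairs. There are at most $Lx_0\le N/d^{3/4}$ vertices. Switches record at most $xL$ pairs, and each execution of Step~2 records at most $\sum_{i<L}x_ib_i$. So there are at most $3L^2N/b_0^{27}\le N/d^{1/2}$ edges.

By Lemma~\ref{lem:scan}(a), $H'$ does not connect different components of $H$. By (b), each label that $v$ ever carries is within distance $L$ of $v$ in $H'$. Since all final levels are less than $L$, part (c) shows that the ends of any edge of $H$ at some time carry equal labels or a recorded pair. Their distance in $H'$ is thus at most $2L+1$, and connectivity is preserved. Finally, every label is carried by some vertex at some time, which gives the bound on the diameter.
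\end{proof}

\section{Connectivity Algorithm}

The last step uses the following result as a black box.

\begin{theorem}[{\cite[Theorem~1.1]{FGG22}}]\label{thm:fgg}
For every constant $0<\delta'<1$ there are a constant $c$ and a deterministic \mpc\ algorithm with the following guarantee. On a graph with $n'$ vertices, $m'\ge2n'$ edges and diameter $D'$, it solves the connectivity problem in $O(\log D'+\log\log_{m'/n'}n')$ rounds, with $O((n')^{\delta'})$ local memory, $O(m')$ global space and $O(m'\log^cn')$ total computation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\ge 0$ be the constant of Theorem~\ref{thm:fgg} for $\delta'=\delta/4$. Put $C=\max\{60,2c+2\}$ and $d=\max\{N/n,\log^Cn\}$.

\emph{Reducing the vertices.} We first reduce the number of vertices to at most $N/d$. If $N/n\ge\log^Cn$, there is nothing to do. Otherwise $\log\log_{m/n}n=\Theta(\log\log n)$, and we apply four contractions. After each, $O(1)$ passes of size $O(N)$ build the quotient and renumber its non-isolated vertices. The isolated ones are finished components and are set aside.
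\begin{enumerate}
\item Apply Theorem~\ref{thm:short} with $K=\lceil n\lambda_k(n)/N\rceil\le\log^*n$. At most $4N/\lambda_k(n)$ vertices remain. The computation is $O(KN)=O(m+n\lambda_k(n))$, and each machine communicates $O(S)$ words.
\item Apply Theorem~\ref{thm:uf}. At most $3N/\log\log\log n$ vertices remain.
\item Apply Theorem~\ref{thm:vertices} with $L=\lceil\log_{4/3}\log\log n\rceil$. At most $N/\log\log n$ vertices remain.
\item Apply Theorem~\ref{thm:vertices} with $L=\lceil\log_{4/3}d\rceil=O(\log\log n)$. At most $N/d$ vertices remain.
\end{enumerate}
Each step establishes the hypothesis of the next, and together they take $O(\log\log n)$ rounds.

\emph{Reducing the edges.} Apply Theorem~\ref{thm:edges}, and add to $H'$ a disjoint clique on $\lceil N^{1/2}/d^{1/4}\rceil$ vertices. Since $d\le N$, the resulting graph has
\[
 m'=\Theta(N/d^{1/2}),\qquad N^{1/4}\le n'=O(N/d^{3/4}),\qquad D'=O\bigl(D\,(1+\log\log_dn)\bigr).
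\]
Everything so far, except the first contraction, consists of passes of total size $O(kN)$. By Lemma~\ref{lem:pass}, these cost each machine $O(kS)=O(S)$ steps, including communication.

\emph{Finishing.} Run the algorithm of Theorem~\ref{thm:fgg} on this graph. As $m'/n'=\Omega(d^{1/4})$, it takes $O(\log D+\log\log_dn)=O(\log D+\log\log_{m/n}n)$ rounds. As $m'=O(N/\log^{c+1}n)$, its total computation is $O(N)$. Its machines have memory $O(S^{1/2})$, and we distribute them evenly over ours. In each of the $O(\log n)$ rounds, one of our machines then stores and communicates $O(m'/P+S^{1/2})$ words for the simulation. This sums to $O(S)$ words per machine.

Finally, $O(1)$ joins carry the component numbers back through the contractions. A cluster that was set aside gets a separate number, formed from its name and the step that produced it. Every machine has communicated $O(S)$ words, so the total communication is $O(PS)=O(m+n)$.
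\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Take $k=\alpha(m,n)$. Then $n\lambda_k(n)\le3n+m$, so Theorem~\ref{thm:uf} applies directly to $G$. Skip the first contraction and proceed as above. The passes have total size $O(kN)$, with a constant independent of $k$, and the bounds on rounds and space are unchanged.
\end{proof}

\section{Communication Lower Bound}

We embed many equality tests in a connectivity instance and use the standard fooling set argument.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lfloor n^{\varepsilon/2}\rfloor$ and $t=\lfloor2m/n\rfloor\ge2$, so that $tq=o(n)$. Let $U$ be a set whose size is the largest multiple of $S$ not exceeding $n/4$, and partition it into groups of size $S$. The vertex set consists of $U$, the pairs in $[t]\times[q]$, and isolated vertices that bring the total to $n$. For $\chi\colon U\to[q]$, the graph $G_\chi$ has the edges
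\[
 \{u,(j,\chi(u))\}\quad(u\in U,\ j\in[t])\qquad\text{and}\qquad\{(1,a),(j,a)\}\quad(a\in[q],\ 2\le j\le t).
\]
There are $\Theta(m)$ edges, and the vertices $(1,1),\dots,(1,q)$ lie in distinct components. For each group $U'$ and each $j\in[t]$, one machine $M(U',j)$ receives the $S$ edges $\{u,(j,\chi(u))\}$ with $u\in U'$. The edges of the second kind go to other machines in a fixed way.

Extend the algorithm so that the machines send the outputs for $(1,1),\dots,(1,q)$ to an additional referee. This adds $O(q)=o(m)$ words. The \emph{transcript} of a machine lists the messages it sends and receives, with their rounds and partners.

We claim that the transcript of $M=M(U',j)$ on $G_\chi$ determines $\chi$ on $U'$. Suppose that $\chi$ and $\chi'$ give $M$ the same transcript but differ at some $u\in U'$. Give $M$ its input from $G_{\chi'}$, and give all other machines their inputs from $G_\chi$. This is a simple graph with the same number of edges. By induction on the rounds, $M$ behaves as on $G_{\chi'}$ and all other machines behave as on $G_\chi$. So the referee receives $q$ distinct numbers. However, $u$ is now adjacent to $(j,\chi'(u))$ and to $(j',\chi(u))$ for any $j'\ne j$. Hence $(1,\chi(u))$ and $(1,\chi'(u))$ are connected, a contradiction.

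The round, partner and length of a message take $O(\log n)$ bits, and each message is charged at least one word. So for some constant $c$, there are at most $n^{c(z+1)}$ transcripts of total charge at most $z$. Since $\log q=\Omega(\log n)$, we can choose $z=\Omega(S)$ with $n^{c(z+1)}\le q^S/2$. For uniformly random $\chi$, the claim implies that $M$ communicates more than $z$ words with probability at least $1/2$. There are $t|U|/S=\Omega(m/S)$ such machines, and each word is counted at most twice. The expected total communication is therefore $\Omega(m)$, and some $\chi$ attains this bound.
\end{proof}

\begin{thebibliography}{BLM{\etalchar{+}}23}
\providecommand{\etalchar}[1]{$^{#1}$}
\small

\bibitem[AS87]{AS87} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University, 1987.

\bibitem[ASS+18]{ASSWZ18} A.~Andoni, Z.~Song, C.~Stein, Z.~Wang, and P.~Zhong. Parallel graph connectivity in log diameter rounds. In \emph{FOCS}, 2018.

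\bibitem[BDE+19]{BDELM19} S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\c{a}cki, and V.~Mirrokni. Near-optimal massively parallel graph connectivity. In \emph{FOCS}, 2019.

\bibitem[BDG+21]{BDGMN21} A.~S. Biswas, M.~Dory, M.~Ghaffari, S.~Mitrovi\'c, and Y.~Nazari. Massively parallel algorithms for distance approximation and spanners. In \emph{SPAA}, 2021.

\bibitem[BKS17]{BKS17} P.~Beame, P.~Koutris, and D.~Suciu. Communication steps for parallel query processing. \emph{J. ACM}, 64(6), 2017.

\bibitem[BLM+23]{BLMOU23} A.~Balliu, R.~Latypov, Y.~Maus, D.~Olivetti, and J.~Uitto. Optimal deterministic massively parallel connectivity on forests. In \emph{SODA}, 2023.

\bibitem[CC22]{CC22} S.~Coy and A.~Czumaj. Deterministic massively parallel connectivity. In \emph{STOC}, 2022.

\bibitem[CDMV26]{CDMV26} K.~Cho, M.~Dory, Y.~Maus, and T.~de~Vos. Deterministic distance approximation in MPC via improved hitting sets. arXiv:2606.03674, 2026.

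\bibitem[CMRZ19]{CMRZ19} A.~Casteigts, Y.~M\'etivier, J.~M. Robson, and A.~Zemmari. Deterministic leader election takes $\Theta(D+\log n)$ bit rounds. \emph{Algorithmica}, 81, 2019. arXiv:1605.01903.

\bibitem[CV86]{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70(1), 1986.

\bibitem[CV91]{CV91} R.~Cole and U.~Vishkin. Approximate parallel scheduling. II. Applications to logarithmic-time optimal parallel graph algorithms. \emph{Information and Computation}, 92(1), 1991.

\bibitem[EP04]{EP04} M.~Elkin and D.~Peleg. $(1+\epsilon,\beta)$-spanner constructions for general graphs. \emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem[FGG22]{FGG22} M.~Fischer, J.~Giliberti, and C.~Grunau. Improved deterministic connectivity in massively parallel computation. In \emph{DISC}, 2022. arXiv:2206.01568.

\bibitem[FLS24]{FLS24} A.~Farhadi, S.~C. Liu, and E.~Shi. Connected components in linear work and near-optimal time. In \emph{SPAA}, 2024. arXiv:2312.02332.

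\bibitem[Gaz91]{Gaz91} H.~Gazit. An optimal randomized parallel algorithm for finding connected components in a graph. \emph{SIAM J. Comput.}, 20(6), 1991.

\bibitem[GJ26]{GJ26} M.~Ghaffari and C.~Jiang. True work-efficiency in parallel derandomization. arXiv:2608.21987, 2026.

\bibitem[GSZ11]{GSZ11} M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. In \emph{ISAAC}, 2011.

\bibitem[HM26]{HM26} C.~Hutton and A.~Melrod. Truly work-efficient parallel deterministic $(\Delta+1)$-coloring and maximal independent set. arXiv:2608.08296, 2026.

\bibitem[HZ96]{HZ96} S.~Halperin and U.~Zwick. An optimal randomised logarithmic time connectivity algorithm for the EREW PRAM. \emph{J. Comput. Syst. Sci.}, 53(3), 1996.

\bibitem[KSV10]{KSV10} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.

\bibitem[LTZ20]{LTZ20} S.~C. Liu, R.~E. Tarjan, and P.~Zhong. Connected components on a PRAM in log diameter time. In \emph{SPAA}, 2020.

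\bibitem[Yao75]{Yao75} A.~C. Yao. An $O(|E|\log\log|V|)$ algorithm for finding minimum spanning trees. \emph{Inf. Process. Lett.}, 4(1), 1975.

\bibitem[Yao82]{Yao82} A.~C. Yao. Space-time tradeoff for answering range queries. In \emph{STOC}, 1982.

\end{thebibliography}
\end{document}
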